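\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Ac{{\mathcal A}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Ints{{\mathbb Z}}
\newcommand\Tt{{\widetilde T}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Aluthge iterates and Brown measure]
{Aluthge iterates and Brown measure for operators arising from measurable actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{47A05, 47C15, 47A35}

\keywords{Aluthge transform, Brown measure, Fuglede--Kadison determinant, mean ergodic theorem}

\begin{abstract}
Let $T=U|T|$ belong to a tracial von Neumann algebra, where $U$ is a unitary
normalizing an abelian subalgebra that contains $|T|$.
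We give a short proof of the theorem of Dykema and Schultz that the Aluthge
iterates of $T$ converge to an explicit normal operator with the same Brown
measure as $T$.
The equality of Brown measures is deduced from the convergence, by comparing
the means of two logarithmic potentials over circles.
The Haagerup--Schultz theory of invariant subspaces is not used,
and the algebra need not be a crossed product.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded Hilbert space operator with polar decomposition $T=V|T|$.
Its {\em Aluthge transform}~\cite{Al90} is $\Tt=|T|^{1/2}V|T|^{1/2}$, and we write
$\Tt^{(n)}$ for the result of applying the transform $n$ times.
For matrices, these iterates converge to a normal matrix~\cite{APS11};
for general operators they need not converge even weakly~\cite{CJL05}.
Dykema and Schultz~\cite{DS09} conjectured that in a tracial von Neumann algebra
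they converge in $\|\cdot\|_2$ to a normal operator with the Brown measure of $T$.

Their main result, Theorems~5.2 and~5.4 of~\cite{DS09}, confirms this for
$T=Uf$ in a crossed product $L^\infty(X,\mu)\rtimes_\alpha\Ints$,
where $U$ is the canonical unitary and $0\le f\in L^\infty(X,\mu)$.
The limit is $UH$, where $H=\exp(E(\log f))$ and $E$ is the conditional expectation
onto the invariant functions.
They also show that $H$ is the limit of $|T^m|^{1/m}$ and of $|(T^m)^*|^{1/m}$.
To find the Brown measure, they combine its rotation invariance with a deep theorem of
Haagerup and Schultz~\cite[Theorem~8.1]{HS09} on the powers of an arbitrary
operator in a II$_1$--factor.
Deninger~\cite[Proposition~5]{De11} found elementary proofs when $\alpha$ is a uniquely
ergodic homeomorphism and $f$ is continuous and nowhere zero;
for measurable $f$ he appeals to~\cite{DS09}.

We prove all of these assertions in Theorems~\ref{thm:conv} and~\ref{thm:Brown},
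with no assumption of ergodicity or of integrability of $\log f$.
About Brown measure we use only its defining property and the multiplicativity of the determinant.
The idea is as follows.
Since the iterates converge to $UH$, semicontinuity shows that the logarithmic
potential of $T$ is at most that of $UH$.
Cutting $T$ by the projection $1_{(r,\infty)}(H)$ gives the opposite inequality for the means
over the circle of radius $r$.
So the two potentials coincide.
The convergence itself comes from the spectral theorem and Jensen's inequality.
Rotation invariance plays no part, so the proof covers every unitary that normalizes
an abelian subalgebra.

Several ingredients are borrowed.
The formulas for $\Tt^{(n)}$ and $T^m$, and the approximation of $\Tt$ by operators
similar to $T$, are from~\cite{DS09}.
The spectral proof of the mean ergodic theorem is von Neumann's;
for weighted averages see~\cite{HP69}.
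Semicontinuity is a standard source of one--sided information about limits
of Brown measures~\cite[Lemma~2.1]{BL01}.
Lower bounds from circular means are familiar from Herman's work on Lyapunov
exponents~\cite{He83}, and our comparison of potentials is in the spirit of the proof of the
Thouless formula by Craig and Simon~\cite{CS83}.
Compare also the criterion in~\cite[\S3.1]{CKMWZ}, which uses the second moment of the Brown measure.

\section{Two inequalities in finite von Neumann algebras}
\label{sec:ineq}

Throughout, $\Mc$ is a von Neumann algebra with a faithful normal tracial state $\tau$,
acting on $L^2(\Mc,\tau)$, and $\|x\|_2=\tau(x^*x)^{1/2}$.
The Fuglede--Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is
multiplicative on $\Mc$ (\cite{FK52}, \cite[Proposition~2.5]{HS07}).
For $T\in\Mc$ put
\[
L_T(\lambda)=\tau(\log|T-\lambda|)\in[-\infty,\infty),\qquad\lambda\in\Cpx.
\]
The Brown measure of $T$ (\cite{B86}, \cite[Theorem~2.7]{HS07}) is the unique compactly supported
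probability measure $\mu_T$ such that
\[
L_T(\lambda)=\int\log|z-\lambda|\,d\mu_T(z),\qquad\lambda\in\Cpx.
\]
Thus $L_T$ is locally integrable and $2\pi\mu_T$ is its distributional Laplacian.
If $T$ is normal, then $\mu_T$ is its spectral distribution.
The mean of $\log|z-\lambda|$ over the circle $|\lambda|=r>0$ is $\log\max(r,|z|)$, so
\begin{equation}\label{eq:mean}
m_T(r):=\frac1{2\pi}\int_0^{2\pi}L_T(re^{i\theta})\,d\theta=\int\log\max(r,|z|)\,d\mu_T(z).
\end{equation}

\begin{lemma}\label{lem:upper}
If $T,N\in\Mc$ and $\|\Tt^{(n)}-N\|_2\to0$, then $L_T\le L_N$ on $\Cpx$.
\end{lemma}
\begin{proof}
We have $\tau(\log|x|)=\inf_{\delta>0}\frac12\tau(\log(x^*x+\delta))$.
For fixed $\delta$, polynomial approximation shows that $\tau(\log(x^*x+\delta))$ is
$\|\cdot\|_2$--continuous in $x$ on bounded subsets of $\Mc$.
Hence $x\mapsto L_x(\lambda)$ is upper semicontinuous on such sets.

Let $S_\eps=(|T|+\eps)^{1/2}$.
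As $\eps\downarrow0$, both $S_\eps$ and $|T|S_\eps^{-1}$ tend in norm to $|T|^{1/2}$,
so $S_\eps TS_\eps^{-1}\to\Tt$.
Similar operators have the same potential, since $\Delta$ is multiplicative.
Semicontinuity therefore gives $L_T\le L_{\Tt}$, and by induction $L_T\le L_{\Tt^{(n)}}$.
The iterates are bounded in norm by $\|T\|$, so semicontinuity also gives $L_T\le L_N$.
\end{proof}

\begin{lemma}\label{lem:lower}
If a projection $p\in\Mc$ commutes with $T\in\Mc$, then for every $r>0$,
\[
m_T(r)\ge\tau(p\log|T|)+\tau(1-p)\log r.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:mean}, every operator $S$ satisfies
\[
m_S(r)\ge L_S(0)=\tau(\log|S|)\qquad\text{and}\qquad m_S(r)\ge\log r.
\]
These are the cases $p=1$ and $p=0$.
Otherwise, regard $T_1=pT$ and $T_2=(1-p)T$ as elements of $p\Mc p$ and $(1-p)\Mc(1-p)$,
with the normalized traces.
Since $T-\lambda$ is block diagonal, $m_T=\tau(p)m_{T_1}+\tau(1-p)m_{T_2}$.
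Apply the first bound to $T_1$ and the second to $T_2$.
\end{proof}

\section{An ergodic theorem for geometric means}
\label{sec:ergodic}

Fix a unital abelian von Neumann subalgebra $\Ac=L^\infty(X,\mu)$ of $\Mc$,
with $\tau|_\Ac=\int\cdot\,d\mu$, and a unitary $U\in\Mc$ with $U^*\Ac U=\Ac$.
The automorphism $\sigma(g)=U^*gU$ of $\Ac$ preserves $\tau$, so it extends to a unitary operator on
$L^2(X,\mu)$.
The orthogonal projection $E$ onto its fixed vectors is the conditional expectation
onto the $\sigma$--invariant functions.

Fix $f\in\Ac$ with $f\ge0$.
As $\eps\downarrow0$, the invariant functions
\[
H_\eps=\exp\big(E(\log(f+\eps))\big)
\]
decrease to an invariant function $H\in\Ac$.
In other words, $H=\exp(E(\log f))$, where $E$ is extended by monotone convergence to functions
that are bounded above, and $\exp(-\infty)=0$.

\begin{thm}\label{thm:ergodic}
Let $P_n(z)=\sum_kc_{n,k}z^k$ be polynomials with $c_{n,k}\ge0$ and $P_n(1)=1$,
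such that $P_n(z)\to0$ for each $z\ne1$ on the unit circle.
Put
\[
G_n(f)=\prod_{k:\,c_{n,k}>0}\sigma^k(f)^{c_{n,k}}.
\]
Then $\|G_n(f)-H\|_2\to0$.
\end{thm}
\begin{proof}
On the unit circle, $P_n$ tends boundedly to the indicator function of $\{1\}$.
By the spectral theorem, $P_n(\sigma)\to E$ strongly.
Thus, for $\eps>0$,
\[
\log G_n(f+\eps)=P_n(\sigma)\log(f+\eps)\longrightarrow\log H_\eps\quad\text{in }L^2.
\]
These functions are uniformly bounded, so $G_n(f+\eps)\to H_\eps$ in $L^2$.

Since $EP_n(\sigma)=E$, the conditional Jensen inequality gives $E(G_n(f+\eps))\ge H_\eps$.
Letting $\eps\downarrow0$, we get $E(G_n(f))\ge H$.
As $H$ is invariant, it follows that $\tau(G_n(f)H)\ge\|H\|_2^2$.
Therefore
\[
\|G_n(f)-H\|_2^2\le\|G_n(f)\|_2^2-\|H\|_2^2\le\|G_n(f+\eps)\|_2^2-\|H\|_2^2.
\]
As $n\to\infty$, the right side tends to $\|H_\eps\|_2^2-\|H\|_2^2$,
which tends to $0$ with $\eps$.
\end{proof}

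\section{Operators arising from measurable actions}
\label{sec:main}

With $U$, $f$ and $H$ as in Section~\ref{sec:ergodic}, let
\[
T=Uf,\qquad N=UH.
\]
Then $|T|=f$ and $|N|=H$.
Since $H$ commutes with $U$, the operator $N$ is normal.

\begin{thm}\label{thm:conv}
We have $\|\Tt^{(n)}-N\|_2\to0$.
Moreover, as $m\to\infty$,
\[
[(T^m)^*T^m]^{\frac1{2m}}\to H\qquad\text{and}\qquad[T^m(T^m)^*]^{\frac1{2m}}\to H
\]
in $\|\cdot\|_2$ and in the strong operator topology.
\end{thm}
\begin{proof}
For $0\le g\in\Ac$, the polar part of $Ug$ is $U$ times the support projection of $g$.
So the Aluthge transform of $Ug$ is $g^{1/2}Ug^{1/2}=U(\sigma(g)g)^{1/2}$.
By induction, $\Tt^{(n)}=UG_n(f)$ for $P_n(z)=\big(\frac{1+z}2\big)^n$,
and Theorem~\ref{thm:ergodic} gives the first assertion.

Next, $T^m=U^m\prod_{k=0}^{m-1}\sigma^k(f)$.
Hence $[(T^m)^*T^m]^{1/2m}=G_m(f)$ for $P_m(z)=\frac1m\sum_{k=0}^{m-1}z^k$,
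and Theorem~\ref{thm:ergodic} applies again.
Conjugation by $U^m$ carries this operator to $[T^m(T^m)^*]^{1/2m}$ and fixes $H$,
which gives the other limit.
For bounded sequences in $\Mc$, convergence in $\|\cdot\|_2$ implies strong convergence.
\end{proof}

\begin{thm}\label{thm:Brown}
We have $\mu_T=\mu_N$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:conv} and Lemma~\ref{lem:upper}, $L_T\le L_N$.
Fix $r>0$ and let $p=1_{(r,\infty)}(H)$.
This projection lies in $\Ac$ and is invariant, so it commutes with $T$ and satisfies
$\tau(p\log(f+\eps))=\tau(p\log H_\eps)$.
By monotone convergence, $\tau(p\log f)=\tau(p\log H)$.
Lemma~\ref{lem:lower} now yields
\[
m_T(r)\ge\tau(p\log H)+\tau(1-p)\log r=\tau(\log\max(r,H))=m_N(r),
\]
where the last equality is~\eqref{eq:mean} for the normal operator $N$.
Both means are finite and $L_T\le L_N$, so $L_T=L_N$ almost everywhere on the circle $|\lambda|=r$.
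Since $r$ was arbitrary, $L_T=L_N$ almost everywhere in $\Cpx$.
Taking Laplacians gives $\mu_T=\mu_N$.
\end{proof}

In the crossed product case considered in~\cite{DS09}, the measure $\mu_N$ is easy to write down.

\begin{cor}
Let $\alpha$ be an invertible measure--preserving transformation of $(X,\mu)$, and let
$\Mc=L^\infty(X,\mu)\rtimes_\alpha\Ints$, with its canonical unitary $U$ and trace
$\tau(U^kg)=\delta_{k,0}\int g\,d\mu$.
Then $\mu_T$ is the rotation invariant measure with
\[
\mu_T(\{|z|\le r\})=\mu(\{H\le r\}),\qquad r\ge0.
\]
If $\alpha$ is ergodic, then $\Tt^{(n)}\to\Delta(T)U$ in $\|\cdot\|_2$,
and $\mu_T$ is uniform on the circle $|z|=\Delta(T)$ (a point mass if $\Delta(T)=0$).
\end{cor}
\begin{proof}
The moments $\tau(N^j(N^*)^k)=\tau(U^{j-k}H^{j+k})=\delta_{j,k}\int H^{2j}\,d\mu$
are those of $\zeta H$, where $\zeta$ is uniform on the unit circle and independent of $H$.
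So $\mu_T=\mu_N$ is the law of $\zeta H$.
In the ergodic case $H$ is the constant $\exp\int\log f\,d\mu=\Delta(T)$.
\end{proof}

Two further results of~\cite{DS09} were not needed above.
For completeness, we note that they also follow from short standard arguments.

\begin{rem}
The Aluthge transform is norm continuous, and $*$--strongly continuous on
bounded sets~\cite[Theorem~2.3]{DS09}.
Indeed, for any $T=V|T|$, let $D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$.
Then $|T|^{1/2}$ is the upper left corner of $|D|^{1/2}$, and $V|T|^{1/2}$ is the lower left corner
of $\operatorname{sgn}(D)|D|^{1/2}$.
Both matrices are continuous functions of the self--adjoint operator $D$.
On bounded sets, continuous functional calculus and multiplication are continuous in both topologies.
\end{rem}

\begin{rem}
If $C$ is a Hilbert space contraction and $B=(1+C)/2$, then $B^n$ tends strongly to the
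projection onto $\ker(1-C)$~\cite[Theorem~4.1]{DS09}.
Indeed, the parallelogram law gives $\|(1-B)y\|^2\le\|y\|^2-\|By\|^2$.
Taking $y=B^nx$ and summing over $n$, we see that $B^n(1-B)x\to0$.
So $B^n\to0$ on the closure of the range of $1-C$.
This space is $\ker(1-C)^\perp$, because $C$ and $C^*$ have the same fixed vectors.
\end{rem}

\end{document}
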